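# Decomposability and Strategy-proofness of Random Rules in Multidimensional Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A society chooses a lottery over the feasible combinations of finitely many yes/no issues, and preferences are single-peaked in the sense of Nehring and Puppe. On these domains, which include the multidimensional single-peaked and hybrid domains, every unanimous and strategy-proof deterministic rule decomposes into separate votes. We characterize the unanimous and strategy-proof random rules for every feasible set, and ask when all of them are lotteries over such separate votes. Among the domains that admit an anonymous deterministic strategy-proof rule, this holds for the line and for no other. Insisting on decomposability can cost a factor of $n$ in welfare, where $n$ is the number of voters. This factor is the largest possible, and it arises with separable preferences and independent, identically distributed voters. Randomization also has a limit: an issue that every deterministic rule leaves to a dictator is left to a random dictator by every random rule.

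## 1. Introduction

Legislatures vote on budgets item by item, and clubs vote on candidates one at a time. A central finding of the theory of strategic voting is that incentives force this practice. When alternatives have several components and preferences are suitably restricted, a unanimous and strategy-proof social choice function must decide each component from the opinions on that component alone (Border and Jordan, 1983; Barberà, Sonnenschein and Zhou, 1991; Barberà, Gul and Stacchetti, 1993; Le Breton and Sen, 1999). Chatterji and Zeng (2023) determined the rich domains on which decomposability and strategy-proofness coincide, namely the multidimensional hybrid domains. The lesson is that a planner who needs truthful reports loses nothing by treating the components separately.

These results concern deterministic decisions. A planner who can use lotteries may still treat the components separately: she first draws a voting procedure for each component, with any correlation she likes, and then runs the procedures side by side. We call the resulting random rule *decomposable*. On the unrestricted domain (Gibbard, 1977) and on the single-peaked domain (Peters, Roy, Sen and Storcken, 2014; Pycia and Ünver, 2015), every unanimous and strategy-proof random rule is a lottery over deterministic ones. We therefore ask: *on which domains does strategy-proofness force random rules to be decomposable, and how much can a planner gain when it does not?*

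We work with the generalized single-peaked domains of Nehring and Puppe (2007), which allow arbitrary feasibility constraints across issues, and obtain four results.

First, we characterize the strategy-proof rules for every feasible set (Theorem 1). They depend only on the peaks, and a voter who changes her vote moves probability only on the issues she changed, and only in her direction. It follows that the joint distribution of the decisions on any set of issues depends only on the votes on those issues. This is the *no-signalling* condition of physics, with issues in the role of distant laboratories. Decomposability corresponds to the stronger requirement of a local hidden-variable model.

Second, lotteries do not overturn impossibility results. If every deterministic strategy-proof rule has a dictator on an issue, then every strategy-proof rule decides that issue as a random dictatorship does (Theorem 2). This extends Gibbard's random dictatorship theorem to all feasible sets.

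Third, decomposability fails as soon as two logically independent issues escape dictatorship. Among the domains that admit an anonymous deterministic strategy-proof rule, *the line is the only decomposable one* (Theorem 3). It is also the only one on which randomization never helps a utilitarian planner. We determine the decomposable multidimensional hybrid domains as well (Corollary 2).

Fourth, the loss from decomposability can be as large as possible. For every $n$, there is a problem with separable preferences and independent, uniformly distributed peaks in which an anonymous strategy-proof rule gives all $n$ voters nearly their maximal utility. In the same problem, no deterministic strategy-proof rule does appreciably better than satisfying one voter (Theorem 4).

Section 2 illustrates the phenomenon with a tie-breaking rule. Section 3 introduces the model and Section 4 states the results. Section 5 discusses their limits and the related work. The Appendix contains a further example and the proofs.

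## 2. A heuristic example

Six council members decide on two projects. Each member has a favorite bundle in $\{0,1\}^2$, and prefers each project to be decided her way whatever happens to the other. The council uses the following rule.

- Each project is put to a majority vote.
- If exactly one project is tied, a fair coin decides it.
- If both are tied, the council draws uniformly from the bundles that are the favorite of the most members.

Suppose that both projects are tied, and let $J$ and $K$ be their sets of three supporters. Each of $(1,1)$ and $(0,0)$ is then the favorite of $|J\cap K|$ members, and each mixed bundle is the favorite of $3-|J\cap K|$ members. So the two decisions agree if $|J\cap K|\ge2$ and differ otherwise. In both cases each project passes with probability $1/2$.

The rule is strategy-proof. A member who changes her vote on one project does not affect the probability that the other passes. The project she changed is decided with certainty either before or after the change, and it can only move toward her new vote. Thus each false vote only shifts probability to bundles that she likes less.

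The rule is not a lottery over deterministic strategy-proof rules. Any rule in such a lottery decides the projects by functions $f(J)$ and $g(K)$ (Barberà, Sonnenschein and Zhou, 1991), and it must satisfy
$$f(\{1,2,3\})=g(\{2,3,4\})=f(\{3,4,5\})=g(\{4,5,6\})\neq f(\{1,2,3\}),$$
which is impossible.

The difference matters for welfare. Let favorites be independent and uniform. Let a member's utility be the number of projects decided her way, plus a small bonus if both are. The best deterministic strategy-proof rules then use majority voting. By symmetry, the way they break a single tie does not affect expected welfare. By the display above, each of them picks a less popular bundle at some double tie. The council's rule is therefore strictly better than all of them.

## 3. Preliminaries

Let $M=\{1,\dots,m\}$, $m\ge 1$, be a set of **issues**, and let $A\subseteq\{0,1\}^M$ be the set of feasible alternatives. Issue $s$ divides $A$ into two **sides**, $\{a:a^s=0\}$ and $\{a:a^s=1\}$. We assume that all sides are nonempty and that distinct issues divide $A$ differently. The side opposite to $H$ is $H^c$. Two issues, with sides $G,G^c$ and $H,H^c$, **cross** if the four sets $G\cap H$, $G\cap H^c$, $G^c\cap H$ and $G^c\cap H^c$ are nonempty. For $a,b\in A$, let
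$$M(a,b)=\{s: a^s\ne b^s\},\qquad \langle a,b\rangle=\{c\in A: M(a,c)\subseteq M(a,b)\}.$$

### 3.1 Single-peaked preferences

A linear order $P_i$ over $A$ with peak $x$ is **single-peaked** if $a\mathrel{P_i}b$ whenever $a\in\langle x,b\rangle$ and $a\neq b$. Throughout, $\mathbb D$ is the domain of all single-peaked preferences over $A$. Familiar domains correspond to different choices of issues.

- If $A=\{0,1\}^M$, then $\mathbb D$ is the **separable** domain.
- $A$ is a **tree** if it is the vertex set of a tree and the issues are the bipartitions obtained by deleting one edge. It is a **line** if the tree is a path.
- Let $A$ be linearly ordered, with thresholds $\underline x<\overline x$ such that $[\underline x,\overline x]$ has at least three elements. Let $\pi(a)$ be the element of $[\underline x,\overline x]$ nearest to $a$. We call $A$ **hybrid** if the issues ask whether $a\le c$ for each $c<\underline x$, whether $a\ge c$ for each $c>\overline x$, and whether $\pi(a)=c$ for each $c\in[\underline x,\overline x]$. For distinct $x,z,w$, we then have $z\in\langle x,w\rangle$ exactly when $z$ lies between $x$ and $w$ but not strictly between the thresholds. If the thresholds are the endpoints of $A$, all preferences are admissible and $A$ is **unrestricted**. Otherwise $A$ is **properly hybrid**.

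A Cartesian product of such sets carries the issues of all its components. Products of lines give the multidimensional single-peaked domains. Products of lines and hybrid sets give the **multidimensional hybrid domains** $\mathbb D_{\mathrm{MH}}(\prec,\underline x,\overline x)$ of Chatterji and Zeng (2023). General sets $A$ describe voting under constraints, as in Barberà, Massó and Neme (1997).

### 3.2 Decomposable rule and decomposable domain

Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of voters. A **rule** is a map $\varphi:\mathbb D^n\to\Delta(A)$ that is unanimous: it selects $a$ with probability one when all peaks equal $a$. We write $\varphi(P)[U]$ for the probability of a set $U$, and $e_a$ for the lottery concentrated on $a$. A rule is **deterministic** if all its values are of this form. It is **anonymous** if it is invariant under permutations of the voters.

A rule is **strategy-proof** if
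$$\varphi(P_i,P_{-i})[U]\ge\varphi(P_i',P_{-i})[U]$$
for all $i,P_i,P_i',P_{-i}$ and every upper contour set $U$ of $P_i$. Equivalently, truth-telling is optimal for every utility function that represents $P_i$.

A rule is **tops-only** if it depends only on the profile of peaks $\mathbf x=(x_1,\dots,x_n)$, in which case we write $\varphi(\mathbf x)$. The **coalition** of a side $H$ at $\mathbf x$ is $J_H(\mathbf x)=\{i:x_i\in H\}$.

A deterministic rule $f$ is a **voting by issues** if there are weakly increasing functions $f^s:\{0,1\}^n\to\{0,1\}$ such that $f(\mathbf x)^s=f^s(x_1^s,\dots,x_n^s)$ for all $s$ and $\mathbf x$.

**Definition 1.** A rule is **decomposable** if it is a convex combination of votings by issues, with weights that do not depend on the profile. The domain $\mathbb D$ is **decomposable** if, for every $n\ge2$, every strategy-proof rule is decomposable.

The votings by issues are exactly the deterministic strategy-proof rules (Nehring and Puppe, 2007; see also Corollary 1 below). So every decomposable rule is strategy-proof. A domain is decomposable exactly when it has what the literature calls the *deterministic extreme point property*.

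## 4. Results

### 4.1 Responsive rules and locked issues

A *coupling* of two lotteries is a pair of random alternatives whose distributions are those lotteries.

**Definition 2.** A tops-only rule $\varphi$ is **responsive** if, for all $i,x_i,y_i,\mathbf x_{-i}$, there is a coupling $(a,b)$ of $\varphi(x_i,\mathbf x_{-i})$ and $\varphi(y_i,\mathbf x_{-i})$ such that, with probability one,
$$[a^s\ne b^s]\ \Rightarrow\ [a^s=x_i^s\text{ and }b^s=y_i^s]\qquad\text{for all }s\in M. \tag{1}$$

**Theorem 1.** *For every feasible set $A$, a rule is strategy-proof if and only if it is tops-only and responsive.*

**Corollary 1.** *Let $\varphi$ be a strategy-proof rule.*

(i) *For every $T\subseteq M$, the joint distribution of the decisions on $T$ depends only on the votes $(x_i^s)_{i\in N,\,s\in T}$.*

(ii) *For every side $H$, we have $\varphi(\mathbf x)[H]=q_H(J_H(\mathbf x))$, where $q_H$ is weakly increasing, $q_H(\emptyset)=0$ and $q_H(N)=1$.*

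(iii) *If $\varphi$ is deterministic, it is a voting by issues.*

Both statements are proved in Appendix B.

To describe the effect of feasibility constraints, we use the entailment relation of Nehring and Puppe (2005). A family of sides is **critical** if its intersection is empty while every proper subfamily has a nonempty intersection. Write $G\to H$ if $G$ and $H^c$ are distinct members of some critical family. Note that $G\to H$ if and only if $H^c\to G^c$. Two sides are **equivalent** if each can be reached from the other by a chain of arrows.

**Definition 3.** An issue is **locked** if its two sides are equivalent and their equivalence class contains three members of one critical family. Otherwise it is **free**.

**Remark 1.** Suppose that three or more sides $B_1,B_2,B_3,\dots$ partition $A$. Any two of them form a critical family, and so do all their complements together. Hence
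$$B_1\to B_2^c\to B_3\to B_1^c\to B_2\to B_3^c\to B_1.$$
All these sides and their complements are therefore equivalent, and their issues are locked.

**Theorem 2.** *For every feasible set $A$ and every issue $s$, the following are equivalent.*

(i) *Issue $s$ is locked.*

(ii) *For every $n$ and every deterministic strategy-proof rule $f$, there is a voter $i$ with $f(\mathbf x)^s=x_i^s$ for all $\mathbf x$.*

(iii) *For every $n$ and every strategy-proof rule $\varphi$, there are weights $\alpha_i\geq0$ summing to one such that $\varphi(\mathbf x)[\{a:a^s=1\}]=\sum_i\alpha_ix_i^s$ for all $\mathbf x$.*

*In (iii), locked issues whose sides are equivalent have the same weights.*

The proof is in Appendix C. When $A$ is unrestricted, each singleton is a side, and we recover Gibbard's random dictatorship theorem. More generally, if all issues are locked and all sides are equivalent, every strategy-proof rule has the issue-by-issue probabilities of a single random dictatorship. Appendix A shows that the joint distribution may still differ from that of a random dictatorship.

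### 4.2 Decomposable domains

Decomposability of a domain has a direct economic meaning. By a *prior* we mean a finitely supported distribution over profiles of utility functions that represent preferences in $\mathbb D$.

**Proposition 1.** *The domain $\mathbb D$ is decomposable if and only if, for every $n$ and every prior, expected total utility is maximized over the strategy-proof rules by a deterministic rule.*

**Theorem 3.**

(i) *If two free issues cross, then $\mathbb D$ is not decomposable.*

(ii) *Suppose that all issues are free. Then $\mathbb D$ is decomposable if and only if $A$ is a line.*

By Theorem 2, the hypothesis of (ii) holds whenever $\mathbb D$ admits an anonymous deterministic strategy-proof rule for some $n\ge 2$. Hybrid components have locked issues, but the answer is complete for them too.

**Corollary 2.** *A multidimensional hybrid domain is decomposable if and only if at most one component is a line and all the other components are unrestricted.*

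Appendix D proves these three statements.

**Remark 2.** The negative conclusions persist on any subdomain in which every alternative is a peak and every deterministic strategy-proof rule is a voting by issues. Indeed, the counterexamples are tops-only and remain strategy-proof on subdomains. By Corollary 1 of Chatterji and Zeng (2023), this covers all their rich multidimensional hybrid domains.

### 4.3 The cost of decomposability

If utilities are nonnegative, the best dictatorship earns at least a share $1/n$ of first-best expected total utility. The reason is that first-best welfare is at most the sum of the voters' expected peak utilities, and a dictatorship earns at least that of its dictator. So randomization can raise welfare by a factor of at most $n$. The last theorem shows that this bound is tight in the classical model of voting by committees.

**Theorem 4.** *Let $n\ge2$ and $0<\varepsilon<1$. There are a set $A=\{0,1\}^m$, with $m=O(n^2\log(n/\varepsilon))$, and a function $u:A\times A\to[0,1]$ with the following properties. Each $u(x,\cdot)$ represents a separable preference with peak $x$, and has maximum $1$ and minimum $0$. If peaks are independent and uniform on $A$, and a voter with peak $x$ has utility $u(x,\cdot)$, then*

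(i) *some anonymous strategy-proof rule gives every voter expected utility at least $1-\varepsilon$, and*

(ii) *every decomposable rule, and in particular every deterministic strategy-proof rule, gives the $n$ voters a total expected utility of at most $1+\varepsilon$.*

The proof is in Appendix E.

## 5. Final remark and literature review

For deterministic rules, the independence property in Corollary 1(i) amounts to deciding the issues separately. For random rules it is much weaker, and a planner can exploit the difference.

Two limits of the results should be noted. First, for feasible sets with locked issues outside the multidimensional hybrid class, we give a necessary condition for decomposability but no full classification. Second, the utilities in Theorem 4 are built for the purpose, and they are not additive across issues. Some interaction is unavoidable. With additive utilities on $\{0,1\}^m$, only the functions $q_H$ matter, and a decomposable rule reproduces them by comparing each with a uniformly drawn threshold.

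The closest precedents of Theorem 1 concern product sets. Roy, Sadhukhan and Sen (2019) characterize the strategy-proof rules on $\{0,1\}^m$ by monotonicity and a property like Corollary 1(i). Chatterji and Zeng (2018, 2019) prove the tops-only property on multidimensional domains. Most recently, Chatterji and Zeng (2026) show that, on products of lines, the strategy-proof rules satisfying an additional invariance axiom are the *votings via copulas*. Invariance requires marginal cumulative probabilities to determine joint ones, and the rule of Section 2 violates it. Theorem 1 needs neither invariance nor a product structure.

In Theorem 2, the equivalence of (i) and (ii) belongs in substance to Nehring and Puppe (2005, 2007). So does the combination of unanimity, majority and dictatorship used in Lemma 2. The new part is (iii). Roy and Sadhukhan (2023) obtain random dictatorship under feasibility constraints in a different model, where voters may have any separable preference over committees. Chatterji, Sen and Zeng (2014) show that dictatorial domains need not be random dictatorship domains.

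The decomposability of the line is due to Peters, Roy, Sen and Storcken (2014) and Pycia and Ünver (2015), building on Ehlers, Peters and Storcken (2002). Products of unrestricted components are treated by Chatterji, Roy and Sen (2012). Failures on particular domains are known: for dichotomous preferences (Gaurav, Picot and Sen, 2017), for trees (Peters, Roy and Sadhukhan, 2021), and for one hybrid component (the working-paper version of Chatterji, Roy, Sadhukhan, Sen and Zeng, 2022). We include short proofs of the cases that we need. Theorem 3 rests on one construction that works under arbitrary constraints. It subtracts one rule from a sum of others. Farace (2026) uses a similar subtraction to study Gibbard's representation by unilateral and binary rules.

The gap between no-signalling and local correlations comes from Bell (1964) and Popescu and Rohrlich (1994). The cycle in Section 2 is the one behind the inequality of Clauser, Horne, Shimony and Holt (1969), and the three-issue device in Appendix E uses the correlation of Svetlichny (1987). Separations between random and deterministic mechanisms are known in settings with money (Briest, Chawla, Kleinberg and Weinberg, 2009; Dobzinski and Dughmi, 2009). Theorem 4 involves neither transfers nor computational limits.

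## Appendix

## A. An example with locked issues

Let $A$ consist of
$$a=(1,1,1,0,0),\quad b=(0,0,1,0,0),\quad c=(1,0,1,0,0),\quad d=(0,1,1,0,0),$$
together with $(1,0,0,1,0)$ and $(0,1,0,0,1)$. Let $H_s$ be the side on which issue $s$ equals $1$.

The sides $H_3,H_4,H_5$ partition $A$. The families $\{H_4,H_1^c\}$ and $\{H_1,H_3^c,H_4^c\}$ are critical, so $H_1$ and $H_4$ are equivalent. Likewise $H_2$ and $H_5$ are equivalent. By Remark 1, all sides are equivalent and all issues are locked. By Theorem 2, every deterministic strategy-proof rule is a dictatorship.

With two voters, select each peak with probability $1/2$, except that when the peaks are $a$ and $b$, select $\frac12e_c+\frac12e_d$. This rule is not a random dictatorship.

To check strategy-proofness, it suffices to treat the cases in which the other voter reports $a$ or $b$. Let her report $b$, and take $w\ne a$. Then $w^1=0$ or $w^2=0$, and by symmetry we may assume $w^1=0$. Since $d\in\langle a,w\rangle$ and $c\in\langle a,b\rangle$, a voter with peak $a$ does not gain by reporting $w$. Since $b\in\langle w,c\rangle$ and $w\in\langle w,d\rangle$, a voter with peak $w$ does not gain by reporting $a$. All other deviations are as under a random dictatorship. The case where the other voter reports $a$ is the same, because every $w\neq b$ has $w^1=1$ or $w^2=1$.

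## B. Proof of Theorem 1

The preferences with peak $x$ are the linear extensions of the partial order in which $a$ precedes $b$ when $a\in\langle x,b\rangle$. Call a set $U$ **$x$-closed** if $b\in U$ implies $\langle x,b\rangle\subseteq U$. The nonempty $x$-closed sets are exactly the upper contour sets of preferences with peak $x$. Every side containing $x$ is $x$-closed.

We use two standard facts. First, two linear extensions of a partial order are joined by a sequence of adjacent swaps that stays among the linear extensions and swaps only pairs on which the two disagree. Second, if $U$ is an upper contour set of both $P_i$ and $P_i'$, a strategy-proof rule gives $U$ the same probability under both reports. In particular, an adjacent swap of $y$ and $z$ changes the lottery by a multiple of $e_z-e_y$ (Gibbard, 1977).

**Lemma 1.** *Every strategy-proof rule is tops-only.*

*Proof.* Let $P_i$ and $P_i'$ have the same peak $x$ and differ by an adjacent swap of $y$ and $z$. Write
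$$\varphi(P_i',P_{-i})-\varphi(P_i,P_{-i})=\delta(P_{-i})\,(e_z-e_y).$$
It suffices to show that $\delta=0$. Two kinds of change in the preference of a voter $j\ne i$ leave $\delta$ unchanged.

(a) *An adjacent swap of a pair $\{c,d\}\ne\{y,z\}$.* The left-hand side changes by a multiple of $e_c-e_d$, and the right-hand side by a multiple of $e_z-e_y$. These vectors are linearly independent, so both changes vanish.

(b) *A change between two preferences that share an upper contour set $U$ containing exactly one of $y,z$.* The probability of $U$ is unchanged both under $P_i$ and under $P_i'$. The difference of these two probabilities is $\pm\delta$.

Let $P_j$ have peak $w$. By the symmetry between $y$ and $z$, assume $y\mathrel{P_j}z$. Then $z\notin\langle w,y\rangle$, so some side $H$ contains $w$ and $y$ but not $z$. One of $P_i,P_i'$ ranks $y$ above $z$, so some side $G$ contains $x$ and $y$ but not $z$. Change $P_j$ successively into a preference with

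1. peak $w$ and upper contour set $H$, by changes of kind (a);
2. peak $y$ and upper contour set $H$, by a change of kind (b);
3. peak $y$ and upper contour set $G$, by changes of kind (a);
4. peak $x$ and upper contour set $G$, by a change of kind (b).

Steps 1 and 3 are possible because all the preferences involved rank $y$ above $z$. After doing this for every $j\neq i$, all peaks equal $x$, and unanimity gives $\delta=0$. ∎

**(Necessity Part)** Let $\varphi$ be strategy-proof, and hence tops-only. Put $\lambda=\varphi(x_i,\mathbf x_{-i})$ and $\mu=\varphi(y_i,\mathbf x_{-i})$. Then $\lambda[U]\ge\mu[U]$ for every $x_i$-closed set $U$.

Strassen's (1965) theorem states that, on a finite partially ordered set, this inequality for all initial sets yields a coupling in which the first variable weakly precedes the second. We thus obtain a coupling $(a,b)$ of $\lambda$ and $\mu$ with $a\in\langle x_i,b\rangle$. Hence $a^s\ne b^s$ implies $a^s=x_i^s$, which gives (1) for $s\in M(x_i,y_i)$.

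For $s\notin M(x_i,y_i)$, let $H$ be the side of $s$ that contains $x_i$ and $y_i$. It is both $x_i$-closed and $y_i$-closed, so $\lambda[H]=\mu[H]$. Since $b\in H$ implies $a\in H$, we get $a^s=b^s$ with probability one. Thus (1) holds.

**(Sufficiency Part)** Condition (1) implies $a\in\langle x_i,b\rangle$. So $a$ is weakly preferred to $b$ under every preference with peak $x_i$, and the rule is strategy-proof. ∎

*Proof of Corollary 1.* Take two profiles with the same votes on $T$, and pass from one to the other voter by voter. By (1), no step changes the distribution of the decisions on $T$. This gives (i), and with it the existence of $q_H$. Monotonicity of $q_H$ follows from (1), and its boundary values follow from unanimity. Part (iii) is the deterministic case of (ii). ∎

## C. Proof of Theorem 2

We first construct deterministic rules that will also be used for Theorem 3.

**Lemma 2.** *Let $r=2m+1$ and $n=2r$. There are votings by issues $f_0,f_1,\dots,f_r$ with the following properties.*

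(a) *The rule $f_0$ has no dictator on any free issue.*

(b) *At each profile, $f_j$ differs from $f_0$ for at most $m$ indices $j$.*

(c) *Each free issue has a side $H$ and coalitions $T^H_1,\dots,T^H_r$ such that, for $1\le j\le r$ and $0\le k\le r$, the rule $f_k$ selects an alternative in $H$ at coalition $T_j^H$ if and only if $k=j$.*

*Proof.* By extending the partial order on equivalence classes to a linear order, choose numbers $\rho(H)$ such that $G\to H$ implies $\rho(G)\ge\rho(H)$, and $\rho(G)=\rho(H)$ exactly when $G$ and $H$ are equivalent. Call $H$ *high*, *low* or *level* according as $\rho(H)-\rho(H^c)$ is positive, negative or zero. The sides of locked issues are level.

Distinct members $G,H$ of a critical family satisfy $\rho(G)\ge\rho(H^c)$ and $\rho(H)\ge\rho(G^c)$. Adding these inequalities gives two facts:

- If one member of a critical family is low, all the others are high.
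- Any two level members are equivalent, because both inequalities must then be equalities.

Let $N_1=\{1,\dots,r\}$. Put $O_0=N$ and $O_j=N\setminus\{r+j\}$ for $1\le j\le r$, so that every $O_j$ contains $N_1$. Choose distinct $m$-element subsets $S_1,\dots,S_r$ of $N_1$. Let $W_0$ be the family of majorities of $N_1$. Obtain $W_j$ from $W_0$ by adding $S_j$ and removing $N_1\setminus S_j$. Each $W_j$ is closed under supersets in $N_1$ and contains exactly one of any two complementary subsets of $N_1$. Hence any two of its members intersect.

Let $f_j$ accept a side $H$ with coalition $J$ as follows.

| Type of $H$ | Accepted if and only if |
|---|---|
| high | $O_j\subseteq J$ |
| low | $O_j\cap J\ne\emptyset$ |
| level, issue locked | $1\in J$ |
| level, issue free | $J\cap N_1\in W_j$ |

Exactly one side of each issue is accepted. Acceptance is monotone in $J$ and respects unanimity.

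*Claim: The accepted sides have a common element.* Otherwise they include a critical family. We find a voter whose peak lies in all its members, which is a contradiction.

If the family has a low member, all other members are high. Any voter of $O_j$ who supports the low member will do.

If it has no low member, all of $N_1$ supports its high members, and its level members lie in one equivalence class. If there are no level members, or if their issues are locked, take voter $1$. If their issues are free, there are at most two level members by Definition 3. Their coalitions then have a common voter in $N_1$. This proves the claim.

So each $f_j$ is a voting by issues. Property (a) holds because $f_0$ decides each free issue by unanimity in $N$ or by majority in $N_1$.

For (b), consider one issue at a fixed profile. If it has a high side with coalition $J$, then $f_j$ and $f_0$ differ on it only if $J=O_j$. If it is free and has a level side with coalition $J$, they differ only if $J\cap N_1\in\{S_j,N_1\setminus S_j\}$. They never differ on a locked issue. Thus each issue accounts for at most one index $j$.

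For (c), take the high side and $T_j^H=O_j$ if the issue has a high side. Otherwise take either side and $T^H_j=S_j$. ∎

Lemma 2(a) shows that (ii) implies (i). Statement (iii) implies (ii), since for a deterministic rule each weight must be $0$ or $1$.

It remains to derive (iii) from (i). Fix a strategy-proof rule, with the functions $q_H$ of Corollary 1. For a member $G$ of a given critical family, let $z_G$ be an alternative that lies in all the other members, and hence not in $G$.

*Claim 1: If $G\to H$, then $q_G\le q_H$.*

Take a critical family containing $G$ and $H^c$. Let the voters in $J$ have peak $z_{H^c}$, and let the others have peak $z_G$. Both $G$ and $H$ then have coalition $J$. Every other member of the family contains all the peaks, and so has probability one. Hence $G\cap H^c$ has probability zero, and $q_G(J)\le q_H(J)$.

Now let $s$ be locked. The equivalence class of its sides is closed under complementation. By Claim 1, all sides in this class share one function $q$, and therefore
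$$q(J)+q(N\setminus J)=1\quad\text{for all }J\subseteq N. \tag{2}$$
Take a critical family with three members $G_1,G_2,G_3$ in the class.

*Claim 2: If $J_1,J_2,J_3$ are disjoint, possibly empty, and cover $N$, then $q(J_1)+q(J_2)+q(J_3)=1$.*

Let the voters in $J_k$ have peak $z_{G_k}$. Then $G_k^c$ has probability $q(J_k)$. All further members of the family have probability one, so $G_1^c\cup G_2^c\cup G_3^c$ has probability one. By symmetry, it remains to show that $G_1^c\cap G_2^c$ has probability zero.

Suppose first that the voters in $J_3$ report $z_{G_2}$ instead. Then $G_3$ also has probability one, and so does $G_1^c\cup G_2^c$. By (2), the probabilities of $G_1^c$ and $G_2^c$ sum to one. Their intersection therefore has probability zero.

Now return the voters in $J_3$ to $z_{G_3}$, one at a time. Each of them stays in $G_1$ and moves into $G_2$. By (1), such a change cannot move probability into $G_1^c\cap G_2^c$. This proves the claim.

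By Claim 2 and (2), $q(J_1)+q(J_2)=q(J_1\cup J_2)$ for all disjoint $J_1,J_2$. So (iii) holds with $\alpha_i=q(\{i\})$, and these weights are common to the class. ∎

## D. Proof of Theorem 3

The proof has three parts. Part 1 treats crossing issues. Part 2 shows that the remaining feasible sets are trees, and singles out the lines among them. Part 3 derives Corollary 2 and Proposition 1. We say that a coalition *wins* a side $H$ under a voting by issues if the rule selects an alternative in $H$ at that coalition.

**Part 1.** Let two free issues cross. Take the rules of Lemma 2, regard them as lottery-valued, and define
$$\varphi=\frac{f_1+\dots+f_r-f_0}{r-1}.$$
Consider any two profiles. Since $r>2m$, Lemma 2(b) provides an index $j\geq1$ such that $f_j$ and $f_0$ agree at both. At these two profiles, $\varphi$ equals the uniform mixture of the $r-1$ rules $f_k$ with $k\notin\{0,j\}$. Each of the requirements of nonnegativity, unanimity and strategy-proofness involves at most two profiles. Hence $\varphi$ is a strategy-proof rule.

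Let $G$ and $H$ be the sides of the two issues given by Lemma 2(c). Because the issues cross, for all $j,k\in\{1,\dots,r\}$ there is a profile $\mathbf x^{jk}$ at which $G$ has coalition $T_j^G$ and $H$ has coalition $T_k^H$. By Lemma 2(c),
$$\varphi(\mathbf x^{jk})[G\cap H]=\begin{cases}1/(r-1)&\text{if }j=k,\\0&\text{if }j\ne k.\end{cases}$$

Suppose that $\varphi$ is a mixture of votings by issues. For a rule $f$ with positive weight, let
$$I_f=\{j:T^G_j\text{ wins }G\},\qquad K_f=\{k:T_k^H\text{ wins }H\}.$$
Then $f(\mathbf x^{jk})\in G\cap H$ exactly when $j\in I_f$ and $k\in K_f$. This cannot happen for $j\neq k$, so $|I_f\cap K_f|\le1$. Averaging over $f$ gives
$$\frac r{r-1}=\sum_{j=1}^r\varphi(\mathbf x^{jj})[G\cap H]=\mathbb E\,|I_f\cap K_f|\le1,$$
a contradiction. This proves (i).

**Part 2.** We need three lemmas.

**Lemma 3.** *If $A$ is a line, then $\mathbb D$ is decomposable.*

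*Proof.* Let $H_1\supset\dots\supset H_m$ be the proper final segments of the line, and let $\varphi$ be strategy-proof. The probability $\varphi(\mathbf x)[H_k]$ is weakly decreasing in $k$. So for each $t\in(0,1]$ there is a unique alternative $f_t(\mathbf x)$ that lies in $H_k$ exactly when $\varphi(\mathbf x)[H_k]\ge t$. By Corollary 1(ii), $f_t$ is a voting by issues. If $t$ is uniform, $f_t(\mathbf x)$ lies in each $H_k$ with probability $\varphi(\mathbf x)[H_k]$, and so has distribution $\varphi(\mathbf x)$. ∎

**Lemma 4.** *Let $A$ be a tree or a hybrid set. A tops-only rule is strategy-proof if the probability of each side is a weakly increasing function of its coalition.*

*Proof.* In both cases no two issues cross, and for $z\ne x$ the set $\{w:z\in\langle x,w\rangle\}$ is a side that excludes $x$. The complement of a nonempty $x$-closed set $U$ is the union of these sides over $z\notin U$. Two sides that exclude $x$ are nested or disjoint, since their issues do not cross. So the complement of $U$ is a disjoint union of sides that exclude $x$. Reporting $x$ minimizes the probability of each of them. ∎

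**Lemma 5.** *If $A$ is a tree but not a line, then $\mathbb D$ is not decomposable.*

*Proof.* Root the tree at a vertex $c$ of degree at least three. Call the components obtained by deleting $c$ *branches*. Let $n=5$. If all peaks lie in one branch, select their deepest common ancestor. Otherwise, give probability $1/2$ to the neighbor of $c$ in each branch that holds at least two peaks, and give the remainder to $c$. There are at most two such branches, so this is a lottery.

A side that excludes $c$ has probability $1$ if it holds all peaks. It has probability $1/2$ if it is a branch holding two, three or four peaks, and probability $0$ otherwise. By Lemma 4, the rule is strategy-proof.

Take three branches $B_1,B_2,B_3$, and arrange the following pairs in a cycle:
$$(\{1,2\},B_1),\ (\{3,4\},B_2),\ (\{5,1\},B_1),\ (\{2,3\},B_2),\ (\{4,5\},B_3).$$
Consecutive pairs have disjoint coalitions and distinct branches. They therefore occur together at some profile, with the fifth voter at $c$. Under a voting by issues, two consecutive coalitions cannot both win their branches, so at most two of the five do. Under our rule the five probabilities sum to $5/2$. Hence the rule is not decomposable. ∎

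Lemma 3 gives the sufficiency in (ii). For necessity, suppose that all issues are free and $\mathbb D$ is decomposable. By (i), no two issues cross.

We apply Buneman's (1971) theorem. It states that pairwise non-crossing bipartitions of a finite set $A$ are the edge bipartitions of a tree, under a map from $A$ to the vertices whose image contains every vertex of degree at most two. The map is injective here, because the issues separate the alternatives. The branches at a vertex outside its image would partition $A$ into three or more sides, and their issues would be locked by Remark 1. So the map is onto, and $A$ is a tree. By Lemma 5, it is a line. This proves Theorem 3. ∎

**Part 3.** *Proof of Corollary 2.* An intersection of sides in a product is empty exactly when it is empty in some component. So every critical family belongs to one component.

**(Necessity Part)** On a line, $G\to H$ means $G\subseteq H$, so all its issues are free. Issues of different components cross. By Theorem 3(i), at most one component can be a line.

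Suppose next that some component is properly hybrid. Without loss of generality, its right tail $R=\{a:a>\overline x\}$ is nonempty. Let $n=3$ and decide this component as follows. If all peaks lie above $\overline x$, or all lie below $\underline x$, select the peak nearest to the thresholds. Otherwise, start from $\frac13\sum_ie_{\pi(x_i)}$ and, if some peak lies in $R$, move probability $1/3$ from $\overline x$ to its successor.

Each side $\pi^{-1}(c)$ with coalition $J$ has probability $|J|/3$. The side $R$ has probability $0,\frac13,\frac13,1$ when it holds $0,1,2,3$ peaks. Every other side contained in a tail has probability one if it holds all peaks, and zero otherwise. By Lemma 4 and Theorem 1, this rule is responsive. Letting voter $1$ dictate the other components gives a responsive, and hence strategy-proof, rule on $A$.

The side $R$ is contained in $\pi^{-1}(\overline x)$, whose issue is locked by Remark 1. So under any voting by issues, at most one singleton wins $R$. Our rule has $\sum_iq_R(\{i\})=1$. If it were a mixture, every rule in the mixture would have exactly one singleton that wins $R$, and hence at least two pairs that win $R$. But the values of $q_R$ on the three pairs sum to $1$. So the domain is not decomposable.

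**(Sufficiency Part)** By Lemma 3 and induction, it suffices to treat $A=U\times B$, where $U$ is unrestricted and $B$ either is a single point or has a decomposable domain. Let $\varphi$ be strategy-proof. Fix the voters' peaks $\mathbf y$ in $B$, and fix $b\in B$.

By Corollary 1(i), the probability of $(c,b)$ depends on the peaks in $U$ only through the set $J$ of voters who support $c$. Call it $g_c(J)$, and note that $g_c(\emptyset)=0$. The probability $p$ that the decision in $B$ is $b$ does not depend on the peaks in $U$ at all. For distinct $c,d,h\in U$ and disjoint $J,K\subseteq N$, put $L=N\setminus(J\cup K)$. Then
$$g_c(J)+g_d(K)+g_h(L)=p=g_c(J\cup K)+g_h(L).$$
Taking $J=\emptyset$ shows that $g_c$ does not depend on $c$. The display then shows that it is additive. Write $\gamma_i(\mathbf y,b)$ for its value at $\{i\}$.

The sum $\alpha_i=\sum_b\gamma_i(\mathbf y,b)$ is the probability of $c$ when $i$ is its only supporter. It does not depend on $\mathbf y$, and $\sum_i\alpha_i=1$. For $\alpha_i>0$, put $\varphi_i(\mathbf y)=\gamma_i(\mathbf y,\cdot)/\alpha_i$. By additivity, $\varphi$ draws voter $i$ with probability $\alpha_i$, lets her dictate in $U$, and applies $\varphi_i$ in $B$.

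Now $\varphi_i$ is the decision in $B$ conditional on $c$, at fixed peaks in $U$ where only $i$ supports $c$. It is unanimous by Corollary 1(ii). When a voter changes only her peak in $B$, the coupling in (1) leaves the decision in $U$ unchanged. Conditioning this coupling on $c$ shows that $\varphi_i$ is responsive. So each $\varphi_i$ is decomposable, and therefore so is $\varphi$. ∎

*Proof of Proposition 1.* Expected total utility is linear in the rule, which gives the "only if" part.

Conversely, let $\varphi$ be strategy-proof but not decomposable. There are finitely many votings by issues. By the separating hyperplane theorem, there are numbers $g(\mathbf x,a)$ such that
$$\sum_{\mathbf x,a}g(\mathbf x,a)\,\varphi(\mathbf x)[\{a\}]>\sum_{\mathbf x}g(\mathbf x,f(\mathbf x))$$
for each voting by issues $f$. Draw $\mathbf x$ uniformly from $A^n$, and give voter $i$ the utility
$$u_i(a)=\sum_{s:\,a^s=x_i^s}\frac1{|\{j:x_j^s=x_i^s\}|}+\theta\,g(\mathbf x,a).$$
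For small $\theta>0$, we have $u_i(a)>u_i(b)$ whenever $a\in\langle x_i,b\rangle$ and $a\ne b$.

Summed over the voters, the first term counts the issues on which $a$ agrees with some voter. By Corollary 1(ii), this count equals $m$ with probability one under every strategy-proof rule. So $\varphi$ has strictly higher expected total utility than every $f$. A sufficiently small perturbation removes any ties in the $u_i$ and preserves all these strict inequalities. ∎

## E. Proof of Theorem 4

Part 1 finds three issues on which a random rule gives each of two voters a payoff that separate votes cannot give to both. Part 2 repeats this device for every pair of voters. Votes and decisions are coded as $\pm1$ throughout.

**Part 1.** For $x,a\in\{-1,1\}^3$, let
$$\psi(x)=\tfrac12\left(x^1+x^2+x^3-x^1x^2x^3\right),\qquad v(x,a)=18\sum_{s=1}^3x^sa^s+\psi(x)\prod_{s=1}^3(2x^sa^s-1).$$
Here $\psi(x)\in\{-1,1\}$ is the majority sign of $x$, and $\psi(-x)=-\psi(x)$.

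Changing $a^s$ from $-x^s$ to $x^s$ raises the first term of $v$ by $36$ and changes the second by at most $4\cdot9=36$. So $v(x,a)$ weakly increases as $a$ moves toward $x$. Also $|v|\le81$, $v(x,x)\ge53$ and $v(x,-x)\le-27$.

An **arbitration** assigns to each $x\in\{-1,1\}^3$ a distribution of a vector $w\in\{-1,1\}^3$. We require that, for each set $T$ of issues, the distribution of $(w^s)_{s\in T}$ depend only on $(x^s)_{s\in T}$. Given the votes $x$ and $y$ of two voters, the arbitration draws $w$ from the distribution assigned to $x$ and selects
$$a^s=\begin{cases}x^s&\text{if }x^s=y^s,\\ w^sx^s&\text{if }x^s\ne y^s.\end{cases}$$

**Lemma 6.** *Let $x$ and $y$ be independent and uniform. For an arbitration, put $\beta=\mathbb E[\psi(x)w^1w^2w^3]$ and $\sigma=\sum_s\mathbb E[w^s]$. Then*
$$\mathbb E\,v(x,a)=27+9\sigma+\beta,\qquad \mathbb E\,v(y,a)=27-9\sigma+\beta.$$

*Proof.* Given $x$ and $w$, the three variables $x^sa^s$ are independent. Each equals $1$ or $w^s$ according as the voters agree or disagree on $s$, and these cases are equally likely. So $x^sa^s$ has conditional mean $(1+w^s)/2$, and $2x^sa^s-1$ has conditional mean $w^s$. This gives the first formula.

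The outcome uses $w$ only on the issues where $x^s=-y^s$. Its distribution given $(x,y)$ is therefore unchanged if $w$ is drawn from the distribution assigned to $-y$. Given $y$ and this $w$, the variables $y^sa^s$ are independent, and each equals $1$ or $-w^s$ in two equally likely cases. Hence
$$\mathbb E\,v(y,a)=27-9\sigma+\mathbb E\left[-\psi(y)\,w^1w^2w^3\right].$$
Since $-\psi(y)=\psi(-y)$ and $-y$ is uniform, the last term equals $\beta$. ∎

The **parity arbitration** draws $w$ uniformly subject to $w^1w^2w^3=\psi(x)$. Any two coordinates of $w$ are then independent and uniform for every $x$, so this is an arbitration.

**Lemma 7.** *Let $x$ and $y$ be independent and uniform.*

(a) *The parity arbitration is a responsive rule, and $\mathbb E\,v(x,a)=\mathbb E\,v(y,a)=28$.*

(b) *If each $a^s$ is a function of $(x^s,y^s)$, then $\mathbb E[v(x,a)+v(y,a)]\le55$.*

*Proof.* (a) We have $\sigma=0$ and $\beta=1$, so Lemma 6 gives the expectations.

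Suppose that one voter changes her vote on one issue $s$. The joint distribution of the other two decisions is unchanged. The voters agree on $s$ either before or after the change. So the decision on $s$ either surely equals her old vote before the change, or surely equals her new vote after it. Any coupling that keeps the other two decisions equal therefore satisfies (1). For a change on several issues, compose these couplings, changing each issue once.

(b) Replace $a^s$ by the common vote whenever $x^s=y^s$. This weakly raises $v$ for both voters. The result is an arbitration in which each $w^s$ is a function of $x^s$, and so is one of $\pm1$ and $\pm x^s$. Thus $w^1w^2w^3$ is, up to sign, a product of distinct coordinates of $x$, possibly the empty product. These products are orthonormal, and their coefficients in $\psi$ are $0$ or $\pm\frac12$. Hence $\beta\le\frac12$, and Lemma 6 bounds the sum by $54+2\beta\le55$. ∎

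**Part 2.** Let $K$ be the least integer such that
$$\eta:=\exp\left(-\frac K{8\cdot162^2}\right)\le\frac{\varepsilon}{2n^5}.$$
For each two-element set $E\subseteq\{1,\dots,n\}$, create a *block* of $K$ triples of issues. Then $m=3K\binom n2=O(n^2\log(n/\varepsilon))$. For $x,a\in\{-1,1\}^m$, let $V_E(x,a)$ be the average of $v$ over the $K$ triples of block $E$.

Say that $a$ **satisfies** the peak $x$ if there is $k\in\{1,\dots,n\}$ such that $V_E(x,a)\ge27.75$ for all $E\ni k$. This condition does not refer to the identity of the voter. With $\delta=\varepsilon/(2n)$, define
$$u(x,a)=(1-\delta)\,\mathbf 1[a\text{ satisfies }x]+\frac{\delta}{2^m-1}\sum_{s=1}^m2^{s-1}\,\mathbf 1[a^s=x^s].$$
As $a$ moves toward $x$, the first term weakly increases and the second strictly increases. Since $\delta<1/2$, the function $u(x,\cdot)$ has no ties. So it represents a separable preference with peak $x$. Moreover $u(x,x)=1$ and $u(x,-x)=0$.

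We use Hoeffding's (1963) inequality. The average of $K$ independent variables, each confined to an interval of length $L$, exceeds its mean by $t$ or more with probability at most $\exp(-2Kt^2/L^2)$. The same bound holds for deviations below the mean.

*Proof of (i).* In each triple of block $\{i,j\}$, $i<j$, apply the parity arbitration to voters $i$ and $j$, independently across triples. The resulting map is unanimous. It is responsive by Lemma 7(a), since the couplings for different triples can be taken independently. By Theorem 1, it is strategy-proof.

For $E\ni i$, the variable $V_E(x_i,a)$ is an average of $K$ independent variables in $[-81,81]$ with mean $28$. It falls below $27.75$ with probability at most $\eta$. So voter $i$ is satisfied with probability at least $1-n\eta$, and her expected utility is at least $1-\delta-n\eta\ge1-\varepsilon$.

Finally, average this rule over all permutations of the voters. The average is anonymous and strategy-proof. It gives the same guarantee, because the peaks are independent and identically distributed and all voters share the function $u$.

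*Proof of (ii).* By linearity, it suffices to consider a voting by issues. Fix two voters $i\neq j$ and any block $E$, and condition on the peaks of all the other voters. Each decision is then a function of the votes of $i$ and $j$ on that issue. By Lemma 7(b), $V_E(x_i,a)+V_E(x_j,a)$ is an average of $K$ independent variables in $[-162,162]$, each with mean at most $55$. It reaches $55.5$ with probability at most $\eta$.

Suppose that $i$ and $j$ are both satisfied, through indices $k$ and $k'$, which may be equal. Some block $E$ contains both $k$ and $k'$, and on this block $V_E(x_i,a)+V_E(x_j,a)\ge55.5$. A union bound over pairs of voters and blocks shows that two or more voters are satisfied with probability at most $\binom n2^2\eta\le n^4\eta$. The expected number of satisfied voters is therefore at most $1+n^5\eta$, and total expected utility is at most
$$1+n^5\eta+n\delta\le1+\varepsilon.\qquad∎$$
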